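\documentclass[twocolumn,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Distribution of maximum velocities in avalanches beyond mean field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the statistics of the maximum collective velocity $v_m$ in
avalanches of a driven elastic interface below its upper critical dimension
$d_c$, to first order in $\epsilon=d_c-d$. The one-loop problem reduces to
ordinary differential equations in the collective velocity, which we solve with
an absorbing wall. The wall needs no renormalization of its own. We find
$P(v_m)\sim v_m^{-\mu}$ with $\mu=2-4\epsilon/(9d_c)$, so that at this order
$\mu$ is not an independent exponent but equals $1+(\tau-1)/(1-\sigma\nu z)$. We
derive the universal cutoff function of $P(v_m)$ and the scaling function of
$P(v_m|T)$ for avalanches of fixed duration $T$. The ratio of peak to mean
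velocity at fixed duration stays close to its mean field value of 3. The results
cover both short-range and long-range elasticity.
\end{abstract}
\maketitle

An elastic interface pushed slowly through a disordered medium advances in
avalanches of all sizes. Magnetic domain walls, crack fronts, earthquake faults
and plastically deforming crystals have all been described in this
way~\cite{Zapperi98,Fisher98,Sethna01,Miguel01,Wiese22}. Mean field theory gives
the avalanche statistics when the dimension $d$ of the interface is at least
$d_c$, where $d_c=4$ for short-range elasticity and $d_c=2$ for the usual
long-range elasticity. Many systems lie below $d_c$, and their measured exponents
differ from the mean field values~\cite{Durin00,Laurson13}.

Acoustic emission experiments record the peak amplitude of each event, which is
taken to be proportional to the maximum collective velocity $v_m$. LeBlanc,
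Angheluta, Dahmen and Goldenfeld derived the mean field law
$P(v_m)\sim v_m^{-\mu}$ with $\mu=2$, and the distribution $P(v_m|T)$ at fixed
duration~\cite{LeBlanc12}. They later treated fixed sizes, finite driving rates
and cutoffs, again in mean field theory~\cite{LeBlanc13}. They left open what
happens below $d_c$, and asked whether $\mu$ is then determined by the other
avalanche exponents. The functional renormalization group (FRG) has since been
used to compute one-loop corrections to the instantaneous velocity, the duration
and the average shape~\cite{LW13,Dobrinevski13,DLW14,Kolton19}, following earlier
work on sizes~\cite{LW09}. These calculations rest on generating functions of
quantities that are linear in the velocity. The maximum is not such a quantity,
and to our knowledge no loop correction to its distribution has been obtained.

In this Letter, we determine the joint distribution of $v_m$, the duration $T$
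and the size $S$ to first order in $\epsilon=d_c-d$. Although the collective
velocity is no longer a Markov process, we show that its first-passage problems
close on four ordinary differential equations. We then show that their
ultraviolet divergences are removed by the known renormalizations of friction and
disorder. This fixes $\mu$. Finally, we solve the equations for $P(v_m|T)$ and
$P(v_m)$, and extract the mean peak velocities. The value that we find for $\mu$
is the one suggested by the estimate $v_m\sim S/T$, in line with the scaling
arguments of Refs.~\cite{Kuntz00,DLW14}. Such an estimate could fail if the
maximum were set by short spikes, and it gives no scaling functions. The closest
calculations in extreme value statistics are the expansions of fractional
Brownian motion about the Brownian case~\cite{WMR11,Delorme15}, which concern
Gaussian processes.

We consider an overdamped interface $u(\bm x,t)$ with friction $\eta$, held by a
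spring of stiffness $k$ and driven adiabatically. The elastic stiffness of the
mode $\bm p$ is $q=|\bm p|^{d_c/2}$, and $\hat q$ denotes the corresponding
operator. The pinning force has a cusped correlator
$\Delta(u)=\Delta(0)-D|u|-gu^2/2+\dots$, with $g=O(\epsilon)$. Our input is the
one-loop theory of Le Doussal and Wiese (Sec.~IV of Ref.~\cite{LW13}; see also
Refs.~\cite{DLW14,Wiese22}). It states that, to first order in $\epsilon$, the
velocity field $\dot u$ in an avalanche has the statistics of the Ito equation
\begin{equation}\label{eq:model}
\eta\,\partial_t\dot u=-(\hat q+k+\delta k)\dot u+\phi(\bm x)\dot u
+\sqrt{\dot u}\,\xi(\bm x,t),
\end{equation}
expanded to first order in $g$. Here $\xi$ is space-time white noise of strength
$2D$, and $\phi$ is a static Gaussian field with
$\overline{\phi(\bm x)\phi(\bm x')}=g\,\delta(\bm x-\bm x')$. Since $g<0$, the
field $\phi$ is a formal device, and only its covariance is used. Statistical
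tilt symmetry fixes the counterterm $\delta k=g\int_{\bm p}(q+k)^{-1}$, where
$\int_{\bm p}=\int d^dp/(2\pi)^d$. The renormalized friction and disorder are
\begin{equation}\label{eq:ren}
\eta_k=\eta(1+gI),\qquad D_k=D(1+3gI),
\end{equation}
with $I=\int_{\bm p}(q+k)^{-2}$. At the depinning fixed
point~\cite{Nattermann92,NF93}, loop integrals become
\begin{equation}\label{eq:theta}
g\int_{\bm p}\to-\theta\int_0^\Lambda q\,dq,\qquad
\theta=\frac{4\epsilon}{9d_c},
\end{equation}
where $\Lambda$ is a microscopic cutoff. For periodic disorder $\theta$ is larger
by a factor $3/2$. Thus $\eta_k\propto k^\theta$ and $D_k\propto k^{3\theta}$,
and the avalanche cutoffs are $T_k=\eta_k/k$, $S_k=D_k/k^2$ and $v_k=S_k/T_k$. In
this notation the size and duration exponents are $\tau=3/2-3\theta/4$ and
$\alpha=2-2\theta$, and $S\sim T^{1/\sigma\nu z}$ with
$1/\sigma\nu z=2-\theta$.

The collective velocity is $v(t)=\int d^dx\,\dot u$, and $S=\int v\,dt$. For
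$g=0$, $v$ obeys the Alessandro-Beatrice-Bertotti-Montorsi
equation~\cite{ABBM90}. A small step in the force, of spatial integral $f$,
starts an avalanche at $v=f/\eta$. We shall compute
\begin{equation}\label{eq:G}
G(M,s,\lambda)=\lim_{f\to0}\frac1f
\left\langle e^{-sT-\lambda S}\,\Theta(v_m-M)\right\rangle,
\end{equation}
which determines the joint distribution of $v_m$, $T$ and $S$. Terms of order
$\theta^2$ are dropped throughout.

\medskip
\noindent{\it Backward equations at one loop:-\/} Set $\eta=D=1$. For given
$\phi$, let $H_M$ be the noise average of $e^{-sT-\lambda S}\Theta(M-v_m)$,
regarded as a functional of the initial velocity field. It satisfies
\begin{equation}\label{eq:back}
\Big[\mathcal A+\int d^dx\,(\phi-\delta k)\,\dot u\,
\frac{\delta}{\delta\dot u}\Big]H_M=0,
\end{equation}
with $H_M=1$ at $v=0$ and $H_M=0$ at $v=M$. Here $\mathcal A$ is the generator of
Eq.~(\ref{eq:model}) for $g=0$, minus $s+\lambda v$. The Fourier modes
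$\dot u_{\bm p}$, which include $\dot u_{\bm 0}=v$, obey the Ito rule
$d\dot u_{\bm p}\,d\dot u_{\bm p'}=2\dot u_{\bm p+\bm p'}dt$. Define
\begin{equation}
\mathcal L_n=v\partial_v^2+(n-kv)\partial_v-s-\lambda v .
\end{equation}
For arbitrary functions $h$, $A$ and $C$ of $v$, the Ito rule gives
\begin{align}
\mathcal A\,h&=\mathcal L_0h,\nonumber\\
\mathcal A\,\dot u_{\bm p}A&=\dot u_{\bm p}(\mathcal L_2-q-k)A,
\label{eq:closure}\\
\mathcal A\,|\dot u_{\bm p}|^2C&=|\dot u_{\bm p}|^2(\mathcal L_4-2q-2k)C+2vC.
\nonumber
\end{align}
Polynomials in the modes therefore close under $\mathcal A$, whatever their
dependence on $v$. This property has a known counterpart in probability theory.
The $g=0$ model is a super-Brownian motion~\cite{LeDoussal22}, which reduces to a
Fleming-Viot process when its total mass is prescribed~\cite{Perkins92}.

We expand in $\phi$ as
\begin{align}
H_M&=h(v)+\int_{\bm p}\phi_{-\bm p}\dot u_{\bm p}A(v)+H^{(2)},\nonumber\\
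\overline{H^{(2)}}&=g\int_{\bm p}\left[B(v)+|\dot u_{\bm p}|^2C(v)\right],
\label{eq:ansatz}
\end{align}
where $A$, $B$ and $C$ also depend on $q$. At first order the source in
Eq.~(\ref{eq:back}) is $h'\int_{\bm p}\phi_{-\bm p}\dot u_{\bm p}$. At second
order its average is $g\int_{\bm p}(vA+|\dot u_{\bm p}|^2A')-\delta k\,vh'$.
Matching terms with Eq.~(\ref{eq:closure}), we obtain
\begin{subequations}\label{eq:hier}
\begin{align}
\mathcal L_0h&=0,\\
(\mathcal L_2-q-k)A&=-h',\label{eq:A}\\
(\mathcal L_4-2q-2k)C&=-A',\label{eq:C}\\
\mathcal L_0B&=-v\Big[A+2C-\frac{h'}{q+k}\Big].\label{eq:B}
\end{align}
\end{subequations}
All four functions vanish at $v=M$, because $H_M$ vanishes there for every
spatial profile. At the origin $h=1$ and $B=0$, while $A$ and $C$ are bounded.
These conditions determine the solution.

After the force step, the term $|\dot u_{\bm p}|^2C$ is of order $f^2$, so only
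$B'(0)$ is needed. Multiplying Eq.~(\ref{eq:B}) by $e^{-kv}h/v$ and integrating
by parts gives
\begin{equation}\label{eq:Bprime}
B'(0)=\int_0^Mdv\,e^{-kv}h\Big[A+2C-\frac{h'}{q+k}\Big].
\end{equation}
Since $G=\lim_{f\to0}\overline{(H_\infty-H_M)}/f$, we have
\begin{equation}\label{eq:bare}
G=G_0+g\int_{\bm p}\Gamma(q),\qquad \Gamma=B_\infty'(0)-B_M'(0),
\end{equation}
where $G_0=\lim_{v\to0}(h_\infty-h_M)/v$ is the mean field result.

\medskip
\noindent{\it Renormalization and the exponent $\mu$:-\/} An independent exponent
for $v_m$ would appear as a divergence of Eq.~(\ref{eq:bare}) that
Eq.~(\ref{eq:ren}) does not remove. We therefore examine $\Gamma$ at large $q$.
Differentiating $\mathcal L_0h=0$ gives $\mathcal L_2h'=h''+kh'+\lambda h$. Away
from the boundaries, Eqs.~(\ref{eq:A}) and (\ref{eq:C}) can be solved by
iteration:
\begin{equation}
A\simeq\frac{h'}{q+k}+\frac{h''+kh'+\lambda h}{q^2},\qquad
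C\simeq\frac{h''}{2q^2}.
\end{equation}
The bracket in Eq.~(\ref{eq:Bprime}) is then
$(2h''+kh'+\lambda h)/q^2+O(q^{-3})$. With $\delta=gI$, its divergent
contribution is the same as that of replacing $\mathcal L_0$ by
\begin{equation}\label{eq:Leff}
(1+2\delta)v\partial_v^2-(1-\delta)kv\partial_v-s-(1-\delta)\lambda v .
\end{equation}

The wall gives a second contribution. To satisfy $A(M)=0$ we must add to $A$ the
boundary layer $-q^{-1}h'(M)e^{-(M-v)\sqrt{q/M}}$. Near the wall
$h\simeq-h'(M)(M-v)$, so this layer adds
\begin{equation}\label{eq:layer}
q^{-2}Me^{-kM}h'(M)^2
\end{equation}
to $B_M'(0)$. On the other hand, moving the wall by $dM$ changes $h$ by a
solution $dh$ of $\mathcal L_0\,dh=0$ with $dh(0)=0$ and $dh(M)=-h'(M)dM$. The
Wronskian $e^{-kv}(h\,dh'-h'dh)$ is constant, which gives
$dh'(0)=e^{-kM}h'(M)^2dM$. Hence Eq.~(\ref{eq:layer}) amounts to moving the wall
to $(1+\delta)M$.

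There are no other divergences. The boundary layer of $C$ has amplitude
$O(q^{-3/2})$ and contributes $O(q^{-5/2})$, as does the next correction to the
layer of $A$. For $s\neq0$ the iteration also fails at $v\lesssim1/q$, because
$h''\simeq s/v$. This singularity is the same for finite and infinite $M$, and
the region contributes only $O(q^{-3}\ln q)$ to the difference $\Gamma$.

Now rescale $v\to(1+\delta)v$. The wall returns to $M$, the initial velocity
becomes $f/(1+\delta)$, and Eq.~(\ref{eq:Leff}) becomes
\begin{equation}
(1+\delta)v\partial_v^2-(1-\delta)kv\partial_v-s-\lambda v .
\end{equation}
The mean field problem for general $\eta$ and $D$ has initial velocity $f/\eta$,
diffusion term $(D/\eta^2)v\partial_v^2$ and drift term $-(k/\eta)v\partial_v$.
All three are matched by $\eta=1+\delta$ and $D=1+3\delta$, which is exactly
Eq.~(\ref{eq:ren}). In other words,
\begin{equation}
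\Gamma=\frac{\mathcal DG_0}{q^2}+O(q^{-5/2}),\qquad
\mathcal D=\eta\partial_\eta+3D\partial_D .
\end{equation}
We now eliminate $\eta$ and $D$ in favor of $\eta_k$ and $D_k$. From here on,
velocities, times and sizes are measured in units of $v_k$, $T_k$ and $S_k$, and
$f$ in units of $kS_k$. The cutoff can be removed, leaving
\begin{equation}\label{eq:master}
G=G_0-\theta\int_0^\infty q\,dq
\Big[\Gamma(q)-\frac{\mathcal DG_0}{(q+1)^2}\Big].
\end{equation}

In the critical regime $M\ll1$, with $sM$ and $\lambda M^2$ fixed, we may
evaluate $G_0$ and $\Gamma$ at $k=0$. Then $\eta MG_0$ depends only on
$sM\eta^2/D$ and $\lambda M^2\eta^2/D$, so that
$\mathcal DG_0=-(1+s\partial_s+\lambda\partial_\lambda)G_0$. Likewise $\Gamma/M$
depends only on $qM$, $sM$ and $\lambda M^2$. Changing the integration variable
to $qM$ in Eq.~(\ref{eq:master}) produces the single logarithm
$-\theta\,\mathcal DG_0\ln M$. This is the first-order expansion of
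\begin{equation}\label{eq:scaling}
G=M^{-1+\theta}\,\mathcal G\big(sM^{1+\theta},\lambda M^{2+\theta}\big).
\end{equation}
The logarithm exponentiates because $G$ in physical units is independent of $k$
in this regime, while $kS_k\propto k^{-1+3\theta}$ and
$v_k\propto k^{-1+2\theta}$. Setting $s=\lambda=0$, we find
\begin{equation}\label{eq:mu}
\mu=2-\frac{4\epsilon}{9d_c}=1+\frac{\tau-1}{1-\sigma\nu z},
\end{equation}
up to terms of order $\epsilon^2$. This answers the question of
Ref.~\cite{LeBlanc12} at one loop. Equation~(\ref{eq:scaling}) also gives
$v_m\sim T^{1-\theta}\sim S^{1/2-\theta/4}$. The cutoff exponent of $v_m$, which
enters the scaling relations of Ref.~\cite{LeBlanc13}, is $\rho=1-2\theta$.

\medskip
\noindent{\it Maximum velocity at fixed duration:-\/} To condition on $T$ we need
the density of durations $\varrho(T)$ per unit force. Its one-loop form is
known~\cite{Dobrinevski13,DLW14}, but we derive it here to fix the normalization,
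together with two size averages used below. Take $M=\infty$ and $k=0$, and
replace $s$ by $\partial_t$, so that
$H_\infty=\langle e^{-\lambda S}\Theta(t-T)\rangle$. Let
$R(t)=\lambda^{-1}\sinh^2(\sqrt\lambda\,t)$. Then Eqs.~(\ref{eq:hier}) are solved
by $h=e^{-vR'/2R}$, $A=-hW/R$, $C=hW^2/2R^2$ and $B=vhb$, where
\begin{align}
W&=\frac12\int_0^tdt'\,R'(t')\,e^{-q(t-t')},\nonumber\\
b&=\frac1R\Big[\frac Wq+\int_0^tdt'\,\frac{W^2}{R}\Big].
\end{align}
Write $L=\ln\Lambda t+\gamma_E$, with $\gamma_E$ Euler's constant. To first order
in $\lambda$,
\begin{align*}
\int_0^\Lambda\!W\,dq&=t(L-1)+\tfrac23\lambda t^3\big(L-\tfrac{11}6\big),\\
\int_0^\Lambda\!\frac{W^2}{R}\,q\,dq&=L-\tfrac12-2\ln2
+\lambda t^2\big(L+\tfrac23-\tfrac{14}3\ln2\big),\\
\int_0^\Lambda\!b\,q\,dq&=\frac{2L-\frac52-2\ln2}{t}
+\frac{\lambda t}{3}\big(L-\tfrac56-\tfrac83\ln2\big).
\end{align*}
The counterterm of Eq.~(\ref{eq:master}) subtracts
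$(2/t+\lambda t/3)(\ln\Lambda-1)$ from the last line. Adding $\theta$ times the
result to $R'/2R$ gives $(1-\overline{H_\infty})/f$, which equals
$\int_t^\infty\varrho\,dT+\lambda\int_0^t\varrho\,\langle S|T\rangle\,dT$. Hence
\begin{align}
\int_t^\infty\varrho\,dT&=(1+\theta c_T)\,t^{-1+2\theta},\label{eq:NT}\\
\langle S|T\rangle&=\frac{T^{2-\theta}}3
\Big[1+\theta\big(\tfrac{11}3-\gamma_E-\tfrac23\ln2\big)\Big],\label{eq:ST}
\end{align}
with $c_T=2\gamma_E-\frac12-2\ln2$. For $t\to\infty$ at fixed $\lambda$ we have
instead $W/R=\sqrt\lambda/(q+2\sqrt\lambda)$, and the same steps give
$\sqrt\lambda\,[1+\theta-\frac32\theta\ln(2\sqrt\lambda)]$. The number of
avalanches larger than $S$, per unit force, is therefore
\begin{equation}\label{eq:NS}
\pi^{-1/2}\big[1+\theta\big(1+\tfrac34\gamma_E\big)\big]S^{-1/2+3\theta/4}.
\end{equation}
These results provide two checks on Eqs.~(\ref{eq:hier}).
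Equation~(\ref{eq:NS}) reproduces the one-loop size amplitude of
Ref.~\cite{LW09}. The coefficient of $\theta$ in the bracket of
Eq.~(\ref{eq:ST}) is $2.627$, which is also the value obtained by integrating the
short-range avalanche shape in Eq.~(28) of Ref.~\cite{DLW14}.

We now restore the wall, with $k=\lambda=0$. By Eq.~(\ref{eq:scaling}) it is
enough to take $M=1$. In terms of modified Bessel functions, define
\begin{equation}
\psi_n(y)=\frac{I_n(2\sqrt y)}{y^{n/2}},\qquad
\mathcal K(y)=2\sqrt y\,K_1(2\sqrt y),
\end{equation}
so that $\psi_n'=\psi_{n+1}$. The solution of $vh''=\kappa h$ with $h(0)=1$ and
$h(1)=0$ is
\begin{equation}
h_\kappa(v)=\mathcal K(\kappa v)
-\frac{\mathcal K(\kappa)}{\psi_1(\kappa)}\,v\,\psi_1(\kappa v).
\end{equation}
Thus $h=h_s$ and $G_0(s)=\mathcal K(s)/\psi_1(s)$. The Wronskian gives
$h_s'(1)=-1/\psi_1(s)$. Put $w_\kappa=h_\kappa/v$, which obeys
$(\mathcal L_2+s-\kappa)w_\kappa=0$, and note that $h_s''=sw_s$. With
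$\partial=\partial_v$, the operators satisfy
$\partial\mathcal L_n=\mathcal L_{n+1}\partial$ and
$\mathcal L_{n+1}=\mathcal L_n+\partial$. These identities show that
Eqs.~(\ref{eq:A}) and (\ref{eq:C}) are solved by
\begin{align}
A&=\frac{h_s'}q+\frac s{q^2}(w_s-w_{s+q})+r,\label{eq:AT}\\
C&=\tilde C(v)-\tilde C(1)\,\frac{\psi_3((s+2q)v)}{\psi_3(s+2q)},\label{eq:CT}
\end{align}
where $r(v)=\psi_1((s+q)v)/[q\,\psi_1(s)\psi_1(s+q)]$ and
\begin{align}
\tilde C={}&\frac s{2q^4}\Big[(q+\partial)^2w_s-2\partial(q+\partial)w_{s+q}
+\partial^2w_{s+2q}\Big]\nonumber\\
&+q^{-2}\,\partial(q+\partial)r .
\end{align}
Both functions vanish at $v=1$. Their singular terms cancel at $v=0$, where
$w_\kappa\simeq1/v+\kappa\ln v$. The solution for $M=\infty$ is given by the same
expressions with $h_\kappa=\mathcal K(\kappa v)$, $r=0$ and $C=\tilde C$.
Inserting the two solutions into Eq.~(\ref{eq:Bprime}) gives $\Gamma$, and
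Eq.~(\ref{eq:master}) becomes $G(1,s,0)=G_0-\theta J$, with
\begin{equation}\label{eq:J}
J(s)=\int_0^\infty q\,dq\Big[\Gamma(q)+\frac{G_0+sG_0'}{(q+1)^2}\Big].
\end{equation}

Let $Q(Y)$ be the probability that $v_m/T^{1-\theta}$ exceeds $Y$ in an avalanche
of duration $T\ll1$. It does not depend on $T$, by Eq.~(\ref{eq:scaling}). The
maximum velocity distribution therefore has the scaling form
\begin{equation}\label{eq:PvT}
P(v_m|T)=\frac1{\sqrt{2v_mT^{1-\theta}}}\,
F\Big(\sqrt{2v_m/T^{1-\theta}}\Big),
\end{equation}
with $F(x)=-xQ'(x^2/2)$. To find $Q=Q_0+\theta Q_1$, we invert
$G(1,s,0)=\int dT\,e^{-sT}\varrho(T)Q(T^{-1+\theta})$. At zeroth order the poles
of $G_0$ give
\begin{equation}
Q_0=1-\frac1{4Y^2}\sum_{n\ge1}\frac{j_n^2}{J_2(j_n)^2}\,e^{-j_n^2/4Y},
\end{equation}
where $j_n$ are the positive zeros of the Bessel function $J_1$. This is the
result of Ref.~\cite{LeBlanc12}, and is also the law of the maximum of a Bessel
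bridge~\cite{PitmanYor99}. At first order we use
$\varrho=T^{-2}[1+\theta(2\ln T+c_T-2)]$ and obtain
\begin{align}
Q_1(Y)={}&(2-c_T+2\ln Y)\,Q_0+Y\ln Y\,Q_0'\nonumber\\
&-\frac1{Y^2}\int_{1-i\infty}^{1+i\infty}\frac{ds}{2\pi i}\,e^{s/Y}J(s).
\label{eq:Q1}
\end{align}
Equations~(\ref{eq:AT})--(\ref{eq:Q1}) give the one-loop scaling function with no
adjustable parameter.

The correction simplifies at large $Y$, where the inversion is dominated by the
saddle point $s\simeq4Y^2$. For large $s$ at fixed $\omega=q/\sqrt s$, the
leading part of $\Gamma$ comes from $v\sim1/s$. There $h\simeq\mathcal K(sv)$,
and the large-argument forms of $\mathcal K(\kappa)$ and $\psi_n(\kappa)$ give
\begin{equation}
C_\infty-C_{M=1}\simeq\frac{sG_0}{2\omega^4}
\big(1-e^{-2\omega}-2\omega e^{-\omega}\big)^2\psi_3(sv).
\end{equation}
The other terms in $\Gamma$ are smaller by a factor $s^{-1/2}$, up to logarithms.
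Using $\int_0^\infty\mathcal K\psi_3\,dy=1/2$, we find
\begin{equation}
J\simeq\frac{sG_0}2\int_0^\infty\frac{d\omega}{\omega^3}
\big(1-e^{-2\omega}-2\omega e^{-\omega}\big)^2 .
\end{equation}
The integral is elementary, and
\begin{equation}\label{eq:tail}
Q_1/Q_0\simeq-2(12\ln3-16\ln2-2)Y^2\approx-0.186\,Y^2 .
\end{equation}
A rescaling of $Y$ would give a ratio linear in $Y$, because
$\ln Q_0\simeq-4Y$. Fluctuations thus change the shape of $F$, and their leading
effect in the tail is to suppress it. Equation~(\ref{eq:tail}) also shows that
the expansion requires $\theta Y^2\ll1$.

\medskip
\noindent{\it Maximum velocity over all avalanches:-\/} The number of avalanches
with $v_m>M$, per unit force, is $N(M)=G(M,0,0)$, and $P(v_m)\propto-N'(v_m)$. To
include the cutoff we keep $k=1$. With $E=e^M-1$, we have $h=(e^M-e^v)/E$,
$G_0=1/E$ and $B_\infty=0$. Introduce the Kummer functions
$\Phi(v)={}_1F_1(q+1;2;v)$ and $\Psi(v)={}_1F_1(2q+2;4;v)$, which are the regular
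homogeneous solutions of Eqs.~(\ref{eq:A}) and (\ref{eq:C}). Differentiating the
equation for $\Phi$ shows that the operator in Eq.~(\ref{eq:C}) maps $\Phi'$ to
$\Phi''-q\Phi'$ and $\Phi''$ to $(1-q)\Phi''$. It follows that
\begin{align}
A&=\frac1{(q-1)E}\Big[e^M\frac{\Phi(v)}{\Phi(M)}-e^v\Big],\nonumber\\
C&=\tilde C(v)-\tilde C(M)\,\Psi(v)/\Psi(M),\\
\tilde C&=\frac1{(q-1)^2E}
\Big[e^M\frac{(q-1)\Phi'+\Phi''}{q\,\Phi(M)}-\frac{e^v}2\Big].\nonumber
\end{align}
The singularities of $A$ and $C$ at $q=0$ and $q=1$ are removable.
Equation~(\ref{eq:master}) then gives the full crossover function,
\begin{align}
N(M)={}&\frac1E+\frac\theta E\int_0^\infty q\,dq\,
\bigg\{\frac{2Me^M/E-3}{(q+1)^2}\label{eq:N}\\
&+\int_0^M\!dv\,(e^{M-v}-1)\Big[A+2C+\frac{e^v}{(q+1)E}\Big]\bigg\}.\nonumber
\end{align}

For $M\ll1$ this becomes a power law,
\begin{equation}\label{eq:NM}
N(M)=(1+\theta c_M)\,M^{-1+\theta}.
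\end{equation}
The constant $c_M$ follows from the $k=0$ solution at $M=1$. There $h=1-v$ and,
with $\chi=\psi_2+\psi_3$,
\begin{align}
A&=\frac1q\Big[\frac{\psi_1(qv)}{\psi_1(q)}-1\Big],\nonumber\\
C&=\frac1{q\psi_1(q)}\Big[\chi(qv)-\chi(q)\frac{\psi_3(2qv)}{\psi_3(2q)}\Big].
\end{align}
The integral in Eq.~(\ref{eq:Bprime}) is done by parts, using
$\psi_n'=\psi_{n+1}$. We obtain
\begin{align}
c_M={}&\int_0^\infty\frac{dq}q\Big[1-\frac1{\psi_1(q)}-\frac{q^2}{(q+1)^2}
+\frac{2\,\Xi(q)}{q\psi_1(q)}\Big],\label{eq:cM}\\
\Xi={}&\psi_0(q)+\psi_1(q)-2-\frac{3q}2
-\chi(q)\frac{\psi_1(2q)-1-q}{4\psi_3(2q)}.\nonumber
\end{align}
The trapezoidal rule in $\ln q$ with step $\ln2$ converges fast enough to be
carried out by hand. The first three terms give $0.740$ and the last gives
$1.165$, so $c_M\approx1.905$.

\medskip
\noindent{\it Mean peak velocities:-\/} The mean of $Y=v_m/T^{1-\theta}$ can be
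found without inverting $J$. Integrating $Q$ against $\varrho(T)$, and using
Eq.~(\ref{eq:NT}), gives
$N(M)=(1+\theta c_T)\langle Y^{1-\theta}\rangle M^{-1+\theta}$. Comparison with
Eq.~(\ref{eq:NM}) yields
\begin{equation}\label{eq:vT}
\langle v_m|T\rangle=T^{1-\theta}\big[1+\theta(c_M-c_T+\ell)\big],
\end{equation}
where $\ell=\langle Y\ln Y\rangle_0$ is a mean field average. To evaluate it, we
take the Mellin transform of $G_0$ and integrate by parts with
$(G_0/s)'=-(s\psi_1)^{-2}$. For $n>1$ this gives
$(n-2)!\,\langle Y^n\rangle_0=\int_0^\infty y^{n-2}\psi_1^{-2}dy$. Expanding
about $n=1$,
\begin{equation}
\ell=\gamma_E+\int_0^\infty\frac{dy}y
\Big[\frac1{\psi_1(y)^2}-\frac1{1+y}\Big]\approx0.077,
\end{equation}
by the same quadrature. The bracket in Eq.~(\ref{eq:vT}) is thus $1+2.71\,\theta$.

The same argument applies to $Z=v_m/S^{1/2-\theta/4}$, with Eq.~(\ref{eq:NS}) in
place of Eq.~(\ref{eq:NT}). In mean field theory $Z/\sqrt2$ is the maximum of a
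standard Brownian excursion~\cite{LeBlanc13}. Its moments are
$\langle Z^n\rangle_0=2(n-1)(n/2)!\,\zeta_R(n)$, with $\zeta_R$ the Riemann zeta
function~\cite{BPY01}. Hence $\langle Z\rangle_0=\sqrt\pi$ and
$\langle Z\ln Z\rangle_0=\sqrt\pi\,(1+\gamma_E/2-\ln2)$, and we find
\begin{equation}
\langle v_m|S\rangle=\sqrt\pi\,S^{1/2-\theta/4}
\Big[1+\theta\Big(c_M-\frac{\gamma_E}4-\ln2\Big)\Big].
\end{equation}
Finally, Eqs.~(\ref{eq:ST}) and (\ref{eq:vT}) give the ratio of peak to mean
velocity, in which all units cancel:
\begin{align}
\frac{T\langle v_m|T\rangle}{\langle S|T\rangle}
&=3\Big[1+\theta\big(c_M+\ell-\gamma_E-\tfrac{19}6+\tfrac83\ln2\big)\Big]
\nonumber\\
&\approx3\,(1+0.09\,\theta).\label{eq:ratio}
\end{align}

These predictions could be tested on crack fronts ($d=1$, $d_c=2$) and on domain
walls with short-range elasticity ($d=2$, $d_c=4$). Both have $\theta=2/9$, so
the first-order estimate is $\mu\approx1.78$, while the ratio in
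Eq.~(\ref{eq:ratio}) moves by only about $2\%$. Agreement of that ratio with mean
field theory would therefore be weak evidence for mean field behavior. The
exponent $\mu$ is the more sensitive test. Our derivation rests on the
perturbative FRG and holds at first order in $\epsilon$, for adiabatic driving
and at fixed values of the scaling variables. We have not resummed the far tails,
and we have not shown that the second form of Eq.~(\ref{eq:mu}) holds to all
orders. If it does, the numerical depinning exponents collected in
Ref.~\cite{DLW14} give $\mu\approx1.63$ for both systems. Since
Eq.~(\ref{eq:closure}) places no restriction on the dependence on $v$, the same
method can be applied to other nonlinear observables, such as the energy
$\int v^2dt$ or durations measured above a detection threshold.

\end{document}
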